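# Elliptic Calogero–Moser integrals without Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Felder, Ma and Veselov attached a quantum integrable system to every complex crystallographic reflection group. Their main theorem says that all poles in the dynamical parameter near 0 cancel when elliptic Dunkl operators are substituted into the classical rational Calogero–Moser Hamiltonians. We give a short elementary proof. The key observation is that the cancellation need only be checked after multiplying by the symmetrizer, and there it is a one-line induction. We also prove directly every property of the elliptic Dunkl operators that we use.

## 1. What was known and what is new

Buchstaber, Felder and Veselov [BFV] introduced elliptic Dunkl operators for Weyl groups. They proposed to obtain the elliptic Calogero–Moser integrals from these operators by cancelling their poles in the dynamical parameter. Etingof and Ma [EM] defined the operators for complex crystallographic groups. The cancellation was established in [EFMV, Theorem 3.1], with two proofs.

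* The first proof [EFMV, §5.1] builds an auxiliary family of operators in twice as many variables. These commute by the Dunkl–Opdam theorem [DO]. To relate them to the problem, it needs the fact that invariant polynomials in classical Dunkl operators contain no nontrivial group elements [EFMV, Lemma 2.2]. That fact is deduced from the centre and the Fourier isomorphism of the rational Cherednik algebra.
* The second proof [EFMV, §5.3] combines a rank-one calculation, Hartogs' theorem and the Bezrukavnikov–Etingof theorem on completions of Cherednik algebras [BE].

Both proofs import the commutativity of the elliptic Dunkl operators from [EM]. There it is derived from a Poincaré–Birkhoff–Witt property of sheaves of Cherednik algebras.

The first proof is the simplest one I know of. Variants of the theorem appear in [C1, CM], which build on [EFMV]; see also the survey [C2]. Integrability itself has other proofs in special cases, such as Cherednik's for Weyl groups [Ch] and a recent determinantal one in type A [GR]. These do not cover complex groups.

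**What is new.** We prove the whole theorem, for all groups and all coupling constants, using only the Weierstrass σ-function, Liouville's theorem and polynomial interpolation. There are two new steps.

1. Lemma 2 shows that the regularity of a substituted invariant function can be tested after multiplying by the symmetrizer. This removes the need for [EFMV, Lemma 2.2], the auxiliary commuting family, the Dunkl–Opdam theorem and any reduction to rank one.
2. The commutativity of the elliptic Dunkl operators is proved by cancelling residues in pairs. This removes the remaining use of Cherednik algebras.

The proof proper is §3. Section 4 verifies the three properties of the Dunkl operators that are also the starting point of both earlier proofs. As a by-product we determine exactly which invariant functions give a regular substitution (§5).

Some ideas are borrowed. The divided difference in Lemma 1 is the one in [EFMV, Proposition 5.4]. Restriction to invariants is Heckman's device [H]. The end of Lemma 2 is a form of the Dedekind–Artin independence of automorphisms. In §4, the plan of showing that a commutator has no poles and therefore vanishes follows [BFV, EM].

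## 2. The theorem

Let $V$ be a finite-dimensional complex vector space with a positive Hermitian form $(\,,\,)$, linear in the first argument. Let $G\subset U(V)$ be a finite complex reflection group preserving a cocompact lattice $\Gamma$, and put $X=V/\Gamma$. Let $S$ be the set of reflections in $G$.

For $s\in S$ choose a unit normal $n_s$ to its fixed hyperplane. Put $\alpha_s(x)=(x,n_s)$ and $\varepsilon_s=\det s$, so that
$$x-sx=(1-\varepsilon_s)\,\alpha_s(x)\,n_s .$$
Since $(1-s)\Gamma\subset\Gamma$, the group $\alpha_s(\Gamma)$ is a lattice in $\mathbb C$. Let $A_s$ be its covolume.

For each component $T$ of the fixed locus $X^s$, choose a point $x_T\in V$ above $T$. The preimage of $T$ is $\{x:\alpha_s(x-x_T)\in\alpha_s(\Gamma)\}$. It is a union of parallel affine hyperplanes, which we call *mirrors* of $s$. Let $V'$ be the complement of all mirrors, and put $X_{\rm reg}=V'/\Gamma$. Fix a $G$-invariant function $C(T,s)$ on the pairs $(T,s)$.

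### Operators

The dynamical parameter $q$ ranges over a sufficiently small ball $U\subset V$ centred at $0$. An *operator* is a finite sum
$$a(q)=\sum_{\nu,\,g} F_{\nu,g}(x,q)\,\partial^\nu g\qquad(g\in G),$$
with uniquely determined coefficients $F_{\nu,g}$ meromorphic on $V\times U$. Derivatives and group elements act on $x$ only:
$$gF(x,q)g^{-1}=F(g^{-1}x,q),\qquad g\partial_vg^{-1}=\partial_{gv}.$$
Thus functions of $q$ are central.

A coefficient is *regular* if it is holomorphic on $V'\times U$. An operator is regular if all its coefficients are. Regular operators form an algebra, on which evaluation at $q=0$ is a homomorphism.

### Elliptic Dunkl operators

A function or differential form $F$ on $V$ has *type* $w\in V$ if
$$F(x+\gamma)=e^{-\pi(w,\gamma)}F(x)\qquad(\gamma\in\Gamma).$$
Functions of type $w$ are the sections of a line bundle $\mathcal L_w\in \operatorname{Pic}_0(X)$.

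Let $\theta_s$ be the Weierstrass σ-function of the lattice $\alpha_s(\Gamma)$, multiplied by the Gaussian $e^{bz^2}$ for which
$$\theta_s(z+l)=\pm\, e^{\pi\bar l(z+l/2)/A_s}\,\theta_s(z)\qquad(l\in\alpha_s(\Gamma)).$$
Such a $b$ exists by Legendre's relation. The function $\theta_s$ is entire, has simple zeros exactly at the lattice points, and satisfies $\theta_s'(0)=1$. Put
$$f_s(x,q)=\sum_{T\subset X^s}C(T,s)\,e^{-\pi(q-sq,\,x_T)}\,\frac{\theta_s(z_T-\mu)}{\theta_s(z_T)\,\theta_s(-\mu)},\tag{1}$$
where $z_T=\alpha_s(x-x_T)$ and $\mu=A_s(1-\varepsilon_s)\alpha_s(q)$.

The flat holomorphic connections on $\mathcal L_q$ are $d+\xi$ with $\xi\in V^*$. Fix any family $\xi_q$ that is holomorphic in $q$ and satisfies $\xi_{gq}(gv)=\xi_q(v)$, for example $\xi_q=0$. The *elliptic Dunkl operators* are
$$D_v(q)=\partial_v+\xi_q(v)+\sum_{s\in S}\alpha_s(v)\,f_s(x,q)\,s\qquad(v\in V).$$

Define the conjugation-invariant function
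$$k_s=\frac{1}{A_s(1-\varepsilon_s)}\sum_{T\subset X^s}C(T,s).$$
We use three properties, all proved in §4.

* **(D1)** $D_v^+:=D_v+\sum_s k_s\dfrac{\alpha_s(v)}{\alpha_s(q)}\,s$ is regular.
* **(D2)** $gD_v(q)g^{-1}=D_{gv}(gq)$ for $g\in G$.
* **(D3)** $[D_u(q),D_v(q)]=0$.

### Classical Hamiltonians

Let $R$ be the ring of functions $f(p,q)$ that are polynomial in $p\in V^*$, with coefficients meromorphic in $q\in U$. The group acts by $(gf)(p,q)=f(g^{-1}p,g^{-1}q)$. Write $p_v=p(v)$. The classical rational Dunkl operators act on $R$ by
$$Y_vf=p_vf+\sum_{s\in S}k_s\frac{\alpha_s(v)}{\alpha_s(q)}\,sf .$$
They satisfy $gY_vg^{-1}=Y_{gv}$.

For a homogeneous $G$-invariant polynomial $P(p)$, the *classical Calogero–Moser Hamiltonian* is
$$H_P=P(Y)\,1\in R .$$
The $Y_v$ are known to commute [DO], but we do not need this: one may read each monomial of $P(Y)$ as averaged over all orderings of its factors. The function $H_P$ is $G$-invariant, and equals $P(p)$ plus terms of lower degree in $p$.

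By (D3), the substitution
$$f\longmapsto \widehat f:=f(D(q),q)$$
is a ring homomorphism from $R$ to operators.

**Theorem** ([EFMV, Theorem 3.1]). *Let $P$ range over the homogeneous $G$-invariant polynomials on $V^*$.*

1. *Each operator $\widehat{H_P}$ is regular. In particular it has a limit $\overline L_P$ as $q\to0$.*
2. *The $\overline L_P$ are $G$-invariant and commute with each other. Their coefficients are meromorphic on $X$ and holomorphic on $X_{\rm reg}$, so they lie in $\mathbb CG\ltimes D(X_{\rm reg})$.*
3. *Their restrictions $L_P$ to $G$-invariant meromorphic functions are commuting differential operators on $X_{\rm reg}$, and $L_P$ has symbol $P$.*

Section 5 gives the dictionary with the notation of [EFMV].

## 3. The proof

Let $e=|G|^{-1}\sum_g g$, so that $ge=e$. For $f\in R$ we have
$$\widehat{gf}(q)=g\,\widehat f(g^{-1}q)\,g^{-1}.\tag{2}$$
Indeed, both sides are ring homomorphisms in $f$. They agree on functions of $q$, and they agree on $p_v$ by (D2).

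**Lemma 1.** *If $\widehat f\,e$ is regular, then so is $\widehat{Y_vf}\,e$.*

*Proof.* Put $b(q)=\widehat f(q)\,e$. By (2), $\widehat{sf}\,e=s\,b(s^{-1}q)$. Hence
$$\widehat{Y_vf}\,e=D_v^+\,b(q)+\sum_s k_s\,\alpha_s(v)\,s\,\frac{b(s^{-1}q)-b(q)}{\alpha_s(q)} .$$
The first term is regular by (D1). Each fraction is regular because its numerator is regular and vanishes where $\alpha_s(q)=0$. ∎

**Lemma 2.** *If $h\in R$ is $G$-invariant and $\widehat h\,e$ is regular, then $\widehat h$ is regular.*

*Proof.* For a monomial $Q=p_{v_1}\cdots p_{v_d}$ put $w=Y_{v_1}\cdots Y_{v_d}1$. Then $\widehat w$ equals $Q(\partial)$ plus terms of lower order. Multiplication by the invariant function $h$ commutes with each $Y_v$, so
$$hw=Y_{v_1}\cdots Y_{v_d}h .$$
Applying Lemma 1 repeatedly, starting from $1$ and from $h$, we find that $\widehat w\,e$ and $\widehat h\,\widehat w\,e$ are both regular.

Suppose that $\widehat h$ is not regular, and let $r$ be the highest order in which it has a non-regular coefficient. Delete its terms of order greater than $r$ and call the result $a$. The deleted terms are regular, so $a\,\widehat w\,e$ is still regular.

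Write the order-$r$ part of $a$ as $\sum_g\sigma_g(x,q,\partial)\,g$. Reading off the terms of order $r+d$ in $a\,\widehat w\,e$ shows that
$$\sum_{g\in G}\sigma_g(x,q,p)\,Q(g^{-1}p)\tag{3}$$
is regular for each $p\in V^*$. This holds for every monomial $Q$, and hence for every polynomial $Q$.

Fix $g$, and fix $p$ with trivial stabilizer in $G$. Choose $Q$ equal to $1$ at $g^{-1}p$ and to $0$ on the rest of the orbit of $p$. Then (3) says that $\sigma_g(x,q,p)$ is regular. Such $p$ are dense in $V^*$, so each coefficient of the polynomial $\sigma_g$ is a finite linear combination of these values, and is regular. This contradicts the choice of $r$. ∎

*Proof of the Theorem.* **Part 1.** The function $H_P$ is a linear combination of the functions $Y_{v_1}\cdots Y_{v_d}1$, so $\widehat{H_P}\,e$ is regular by Lemma 1. Since $H_P$ is invariant, $\widehat{H_P}$ is regular by Lemma 2.

**Part 2.** The operators $\widehat{H_P}$ commute because $R$ is commutative. By (2), $g\widehat{H_P}(q)g^{-1}=\widehat{H_P}(gq)$. Setting $q=0$ gives commutativity and invariance.

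By (1), the coefficients of each $g\in G$ in $D_v$ have type $q-gq$. This property is preserved by products, since
$$(q-gq)+g(q-g'q)=q-gg'q.$$
So it holds for $\widehat{H_P}$. At $q=0$ it says that the coefficients are $\Gamma$-periodic.

**Part 3.** Write $\overline L_P=\sum_g a_g\,g$ with $a_g$ differential operators. On invariant functions it acts as $L_P=\sum_g a_g$, and $\overline L_Pe=L_Pe$. Since $\overline L_{P'}$ commutes with $e$,
$$L_PL_{P'}e=L_P\,e\,\overline L_{P'}=\overline L_P\overline L_{P'}e .$$
The right side is symmetric in $P$ and $P'$, so $[L_P,L_{P'}]=0$. Finally, $\widehat{H_P}$ equals $P(\partial)$ plus terms of lower order, so $L_P$ has symbol $P$. ∎

## 4. The three properties of the Dunkl operators

**Proof of (D1).** The function
$$\mu\,\frac{\theta_s(z-\mu)}{\theta_s(z)\theta_s(-\mu)}$$
is holomorphic for $z\notin\alpha_s(\Gamma)$ and small $\mu$, and equals $-1$ at $\mu=0$. The exponential in (1) equals $1$ when $\alpha_s(q)=0$. So $\alpha_s(q)f_s+k_s$ is regular and vanishes where $\alpha_s(q)=0$. Hence $f_s+k_s/\alpha_s(q)$ is regular. ∎

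Properties (D2) and (D3) are identities between meromorphic functions. We may therefore fix $q\in U$ with trivial stabilizer. We use Liouville's theorem in the following form.

**(L)** *An entire function $F$ of small nonzero type $w$ is zero.*

Indeed, $e^{\pi(x,w)}F(x)$ is entire and has multipliers $e^{2\pi i\operatorname{Im}(\gamma,w)}$. These have modulus $1$, so the function is bounded and hence constant. They are not all equal to $1$, so the constant is $0$.

Consider the 1-form $\omega_s(q)=f_s\,d\alpha_s$ on $V$. By (1) it has type $q-sq$, and its only singularities are at most simple poles along the mirrors of $s$.

Let $M$ be a mirror of $s$ above $T$. The vector $\gamma=x-s^{-1}x\in\Gamma$ is the same for all $x\in M$, and
$$\operatorname{Res}_M\omega_s(q)=C(T,s)\,e^{-\pi(q-sq,\,x)}=C(T,s)\,e^{-\pi(q,\gamma)}\qquad(x\in M).\tag{4}$$
For the mirror through $x_T$ this is read off from (1). For the other mirrors it follows by translation. By (L), the type and these residues determine $\omega_s(q)$ among multiples of $d\alpha_s$ with such poles.

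Write ${}^g\omega$ for the pull-back of $\omega$ under $x\mapsto g^{-1}x$, with $q$ held fixed.

**Proof of (D2).** We have
$${}^g\omega_s(q)=\omega_{gsg^{-1}}(gq),\tag{5}$$
because the two sides have the same type and, by (4), the same residues. Together with the equivariance of $\xi$, this is (D2). ∎

**Proof of (D3).** The commutator
$$[\partial_u,f_ss]=(\partial_uf_s)\,s+f_s\,\partial_{u-su}\,s$$
vanishes when $\alpha_s(u)=0$. So it equals $\alpha_s(u)$ times an operator independent of $u$, and the terms of $[D_u,D_v]$ that are linear in the $f_s$ cancel. Since ${}^s\alpha_t-\alpha_t$ is a multiple of $\alpha_s$, the remaining terms are
$$[D_u,D_v]=\sum_{g\in G}\Omega_g(u,v)\,g,\qquad \Omega_g=\sum_{s,t\in S,\ st=g}\omega_s\wedge{}^s\omega_t .$$

Terms with $\alpha_s$ proportional to $\alpha_t$ vanish, and we discard them. In particular $\Omega_1=0$. For $g\neq1$ the form $\Omega_g$ has type $q-gq\ne0$. By (L), it suffices to show that $\Omega_g$ has no pole along any mirror $M$.

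In each remaining term the two factors have poles along non-parallel hyperplanes, so at most one factor is singular along $M$. By (5), the terms that can be singular along $M$ fall into pairs
$$\omega_s\wedge{}^s\omega_t+\omega_t\wedge{}^t\omega_{t^{-1}st}
=\omega_s(q)\wedge{}^s\omega_t(q)-\omega_s(tq)\wedge\omega_t(q),$$
where $st=g$ and $M$ is a mirror of $s$.

On $M$ the map $s^{-1}$ is translation by $-\gamma$, so ${}^s\omega_t|_M=e^{\pi(q-tq,\gamma)}\,\omega_t|_M$. Near a generic point of $M=\{\ell=0\}$, the pair has the form $\frac{d\ell}{\ell}\wedge\eta$ with $\eta$ holomorphic. By (4),
$$\eta|_M=C(T,s)\left(e^{-\pi(q,\gamma)}e^{\pi(q-tq,\gamma)}-e^{-\pi(tq,\gamma)}\right)\omega_t|_M=0 .$$
So each pair is holomorphic there, and $\Omega_g$ has no poles. ∎

This completes the proof of the Theorem.

## 5. Complements

**Dictionary with [EFMV].** Their dynamical parameter is $\lambda=(\,\cdot\,,q)$, and $q=B(\lambda)$, where $B$ is the form dual to $(\,,\,)$. Multiplication by $e^{\pi(x,q)}$ identifies our $\mathcal L_q$ with their $\mathcal L_\lambda$. Their pair $(T,j)$ is our $(T,s_T^j)$.

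If $F$ has type $q$, then $sF=e^{\pi(q,\gamma)}F$ on $M$. So (4) says that $\operatorname{Res}_M(\omega_s\cdot sF)=C(T,s)F$. This is their "residue 1" normalization, and therefore (1) gives their Dunkl operators.

Their constants are $\zeta_s=\varepsilon_s^{-1}$ and $a_B(s)=1/A_s$. Thus $k_s=2c_B(s)/(1-\zeta_s)$, and
$$H_{P_i}=P_i^{c_B},\qquad \widehat{H_{P_i}}=\overline L_i^{\,C,\lambda}.$$

**The connection.** Regularity in $\lambda$ presupposes a connection that depends holomorphically on $\lambda$, as in the theta-function formulas of [BFV]. Our proof covers every such equivariant family.

The unitary connection mentioned in [EFMV, §2.1] is $\xi_q(v)=\pi(v,q)$, which is antiholomorphic in $q$. The theorem cannot be read with that choice. To see this, take $V=\mathbb C$, $G=\{1,s\}$ and $P=p^2$, so that $H_P=p^2-k_s^2/q^2$. Replacing $D$ by $D+\pi\bar q$ adds
$$-2\pi k_s\,(\bar q/q)\,s+o(1)$$
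to $\widehat{H_P}$. This has no limit as $q\to0$ unless $k_s=0$.

**The classical system.** Replace $\partial_v$ by $\hbar\partial_v$, and work with operators polynomial in $\hbar$ and the $\hbar\partial_v$. The proofs are unchanged. At $\hbar=0$ the commuting operators $L_P$ become Poisson-commuting functions, which gives the classical version [EFMV, Theorem 3.4].

**A converse.** The same two lemmas identify every invariant function for which the poles cancel.

**Corollary.** *Let $h\in R$ be $G$-invariant. Then $\widehat h$ is regular if and only if $h$ is a linear combination of the functions $Y_{v_1}\cdots Y_{v_d}1$ $(d\ge0)$ with coefficients holomorphic in $q\in U$.*

*Proof.* If $h$ is such a combination, apply Lemmas 1 and 2.

Conversely, let $f\in R$ be any function with $\widehat f\,e$ regular. The top-order terms of $\widehat f\,e$ show that the part of $f$ of highest degree in $p$ has holomorphic coefficients. Subtract from $f$ a combination of the stated kind with the same highest part. By Lemma 1 the difference satisfies the same hypothesis, and it has lower degree. Induction on the degree finishes the proof. ∎
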